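# Sums of squares with arbitrary zero sets: exact certificates and an exponential–polynomial dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be an archimedean quadratic module and $f$ a polynomial that is nonnegative on the associated compact set. Burgdorf, Scheiderer and Schweighofer proved that $f\in M$ under a transversal Hessian condition, provided that $\nabla f$ vanishes on the zero set and the Zariski closure of that set is a local complete intersection. We extend this to a necessary and sufficient condition that allows nonzero Lagrange multipliers. We then prove a local–global principle with no hypothesis on the zero set or the Hessian: formal power series certificates at the zeros give certificates for $f+\varepsilon$ of degree $O(\log 1/\varepsilon)$. For all finitely generated preorderings with compact feasible set, and for quadratic modules under a mild condition, we obtain a dichotomy. The degree needed is either $O(\log 1/\varepsilon)$ or at least a power of $1/\varepsilon$, and the completed local rings at the zeros decide which. An example shows that logarithmic degree can be necessary as soon as the complete intersection hypothesis is dropped.

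## 1. Introduction

### Setting

Let $A=\mathbb R[x_1,\dots,x_n]$ and let $\Sigma\subset A$ be the set of sums of squares. Fix $g_0=1$ and $g_1,\dots,g_m\in A$, and put
$$M=\sum_{i=0}^m\Sigma g_i,\qquad K=\{x\in\mathbb R^n: g_1(x)\ge0,\dots,g_m(x)\ge 0\}.$$
We assume that $M$ is archimedean, that is, $C-|x|^2\in M$ for some $C$. We call $g_i$ an *equation* if $-g_i$ is also among the generators. *LICQ* at a point means that the gradients of the active constraints are linearly independent, with each pair $\pm g_i$ counted once.

Let $f\in A$ be nonnegative on $K$. Put
$$Z=\{z\in K:f(z)=0\},\qquad J=\{a\in A:a|_Z=0\},\qquad V=\operatorname{Spec}A/J.$$
For $z\in Z$, let $\mathfrak m_z$ be its maximal ideal, and let $\widehat M_z$ be the quadratic module generated by the $g_i$ in $\mathbb R[[x-z]]$. Finally, let $M_d$ be the set of sums $\sum\sigma_ig_i$ with $\sigma_i\in\Sigma$ of degree at most $2d$, and put
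$$\varepsilon_d(f)=\inf\{\varepsilon\ge0:f+\varepsilon\in M_d\}.$$
Up to a bounded shift of $d$, this is the error of Lasserre's hierarchy when $\min_Kf=0$.

### Previous results

*Finitely many zeros.* Scheiderer's local–global principle [S1] says that if $M$ is a preordering, $Z$ is finite and $f\in\widehat M_z$ for all $z\in Z$, then $f\in M$. For quadratic modules, Marshall [Ma] and Nie [Ni] obtain $f\in M$ from LICQ, strict complementarity and the second order sufficient condition. These conditions force $Z$ to be finite.

*Infinitely many zeros.* The main geometric result is the following.

> **Theorem ([BSS, Theorem 7.11]).** Suppose that $V$ is a local complete intersection (lci). Suppose that every $z\in Z$ is a nonsingular point of $V$, that $\nabla f(z)=0$, and that $D^2f(z)[v,v]>0$ for $v\notin T_zV$. Then $f\in M$.

A first order companion for zeros on the boundary is [BSS, Theorem 7.6]. The other general criteria are algebraic. They use Zariski localizations [S2], or test states on an ideal chosen for the problem [SV]. Benoist [Be] showed that a formal sum of squares need not be a sum of squares even Zariski-locally.

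*Approximate certificates.* The optimal worst-case rates announced in [B+] are $\varepsilon_d=O((\log d)^4/d^2)$ in general and $O(d^{-4})$ under LICQ. See also [ZG] for degree bounds via analytic sums of squares. Bach and Rudi [BR] prove exponential convergence on the torus and the cube for finitely many nondegenerate minimizers. Smooth decompositions along manifolds of minimizers are constructed in [MBR]. Polynomial lower bounds are known for particular examples [St, BS, B+].

### Exact certificates

A *multiplier* at $z\in Z$ is a vector $\lambda\in\mathbb R_{\ge0}^m$ with $\lambda_ig_i(z)=0$ for all $i$ and $\nabla f(z)=\sum\lambda_i\nabla g_i(z)$. Call it *nondegenerate* if
$$D^2\Big(f-\sum_i\lambda_ig_i\Big)(z)[v,v]>0$$
for every $v\notin T_zV$ such that $D_vg_i(z)=0$ whenever $\lambda_i>0$ or $g_i$ is an equation. This is the strong second order sufficient condition, imposed only transversally to $V$.

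**Theorem A.** *Suppose that every point of $Z$ is a nonsingular point of $V$.*

*(a) Let $\sigma_1,\dots,\sigma_m\in\Sigma$ satisfy*
$$\sigma_ig_i\in J\quad(1\le i\le m),\qquad f-\sum_{i=1}^m\sigma_ig_i\in J^2. \tag{1}$$
*Then $\sigma(z)=(\sigma_i(z))_i$ is a multiplier at every $z\in Z$. If these multipliers are nondegenerate, then $f\in M$.*

*(b) Suppose that all multipliers at points of $Z$ are nondegenerate. Then*
$$f\in M\iff f\in M+J^2.$$
*If $V$ is lci, this holds if and only if there are $\sigma_i\in\Sigma$ such that $\sigma(z)$ is a multiplier at every $z\in Z$.*

The case $\sigma=0$ of (a) is [BSS, Theorem 7.11], with the lci hypothesis replaced by its consequence $f\in J^2$ (Lemma 2.1). For finite $Z$, multipliers can be interpolated by squares. So (a) also contains the Marshall–Nie theorem, and it needs neither LICQ nor strict complementarity. It contains the preordering case of [BSS, Theorem 7.6] as well (Corollary 2.3).

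One can instead keep the lci hypothesis and drop nonsingularity.

**Theorem B.** *Let $J=(h_1,\dots,h_s)$. Suppose that $V$ is lci and that every point of $Z$ is a limit of nonsingular real points of $V$. If $f\ge c\sum h_j^2$ on a neighbourhood of $Z$ in $\mathbb R^n$ for some $c>0$, then $f\in M$.*

### Arbitrary zero sets

An *arc* at $z$ is an $n$-tuple $\gamma$ of real algebraic (hence convergent) power series in $t$ with $\gamma(0)=z$. It *lies in* a set $S$ if $\gamma(t)\in S$ for all small $t>0$. Inside $\mathbb R[[x-z]]$ put
$$\mathcal N_z=\{a:-a^{2k}\in\widehat M_z\text{ for some }k\ge1\},\qquad \mathcal I_z=\{a:a\circ\gamma=0\text{ for all arcs }\gamma\text{ at }z\text{ lying in }K\}.$$

**Theorem C.** *Let $f\ge0$ on $K$ be arbitrary.*

*(a) If $f\in\widehat M_z+\mathcal N_z$ for all $z\in Z$, then there is $c>0$ with $\varepsilon_d(f)\le e^{-cd}$ for all large $d$.*

*(b) If $f\notin\widehat M_z+\mathcal I_z$ for some $z\in Z$, then there is $\kappa>0$ with $\varepsilon_d(f)\ge d^{-\kappa}$ for all large $d$.*

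*(c) If $M$ is a preordering, then $\mathcal N_z=\mathcal I_z$. If LICQ holds at $z$, or if $z$ lies in the closure of the interior of $K$, then $\mathcal N_z=\mathcal I_z\subset\widehat M_z$.*

So (a) and (b) are exhaustive for the Schmüdgen hierarchy of every compact basic closed set. Now suppose that each zero satisfies LICQ or lies in $\overline{\operatorname{int}K}$. Then
$$f\in\widehat M_z\ \text{ for all }z\in Z\iff\varepsilon_d(f)\le e^{-cd}\text{ eventually, for some }c>0\iff\liminf_{d\to\infty} d^\kappa\varepsilon_d(f)=0\text{ for all }\kappa .$$
If in addition $M$ is a preordering and $Z$ is finite, then [S1] shows that either $f\in M$ or the error has a polynomial lower bound.

For infinite $Z$, the conclusion of Theorem C(a) is best possible.

**Theorem D.** *Let $n=3$, $m=1$, $g_1=\frac14-|x-(1,1,1)|^2$ and*
$$f=x_1^5+x_1x_2^3+x_3^3-3x_1^2x_2x_3 .$$
*All hypotheses of [BSS, Theorem 7.11] other than the lci condition hold, but $f\notin M$. There are $c,C>0$ with $e^{-Cd}\le\varepsilon_d(f)\le e^{-cd}$ for all large $d$.*

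This polynomial and the obstruction $f\notin J^2$ are taken from [Be, §3]. The two-sided rate is new.

Our constants are not effective. We do not treat the archimedean semiring case of [BSS, Theorem 7.6]. For quadratic modules with $\mathcal N_z\ne\mathcal I_z$, a gap remains between parts (a) and (b) of Theorem C.

## 2. Proofs of Theorems A and B

Except in the proof of Theorem A(b), in this section $M$ may be any archimedean quadratic module containing the $g_i$, with $K$ its nonnegativity set.

A sum of squares that vanishes on $Z$ is a sum of squares of elements of $J$. A sum of squares that vanishes at a point has zero gradient there. We use both facts freely. The first lemma is the argument of [BSS].

**Lemma 2.1.** *If $V$ is lci, and $r$ and $\nabla r$ vanish on $Z$, then $r\in J^2$.*

*Proof.* The module $J/J^2$ is locally free over the reduced ring $A/J$. At a point $z\in Z$ that is nonsingular on $V$, its fibre $J/\mathfrak m_zJ$ embeds in $\mathfrak m_z/\mathfrak m_z^2$, so $r$ is zero in that fibre. Such points are Zariski dense in $V$. ∎

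A *test form* at $z\in Z$ is a nonzero linear map $\varphi:J^2\to\mathbb R$ with $\varphi(\mathfrak m_zJ^2)=0$ and $\varphi(a^2)\ge0$ for all $a\in J$.

**Lemma 2.2.** *Let $\sigma_i\in\Sigma$ satisfy (1). Put $r=f-\sum\sigma_ig_i$ and $b_i=\sigma_ig_i^2\in J^2$. Suppose that*
$$\varphi(r)+\sum_{i:\,g_i(z)>0}\frac{\varphi(b_i)}{g_i(z)}>0 \tag{2}$$
*for every $z\in Z$ and every test form $\varphi$ at $z$ such that $\varphi(b_i)=0$ whenever $g_i(z)=0$. Then $f\in M$.*

*Proof.* Let $J=(h_1,\dots,h_s)$ and $u=\sum h_j^2$. A *state* is a linear map $\varphi:J^2\to\mathbb R$ that is nonnegative on $M\cap J^2$ and has $\varphi(u)=1$. It is *pure* if it is an extreme point of the set of states. We use three facts from [BSS].

- The element $u$ is an order unit of $(J^2,M\cap J^2)$, so the states form a compact set in the topology of pointwise convergence (Remarks 5.5 and §2.4).
- An element of $J^2$ on which every pure state is positive lies in $M$ (Theorem 2.5).
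- Every pure state satisfies $\varphi(ab)=\varphi(au)\varphi(b)$ for $a\in A$ and $b\in J^2$ (Theorem 4.5).

Let $P$ be the set of all states satisfying the last identity. It is closed, hence compact. For $\varphi\in P$, the map $a\mapsto\varphi(au)$ is a ring homomorphism that is nonnegative on $M$. It is therefore evaluation at a point $z\in K$, and $\varphi(ab)=a(z)\varphi(b)$.

Choose $\delta>0$ with $\delta g_i\le1$ on $K$ for all $i$. Using a damping factor as in [Sw], put
$$f_N=f-\sum_i\sigma_ig_i(1-\delta g_i)^{2N}=r+\sum_ib_i\,\psi_N(g_i),\qquad\psi_N(t)=\delta\sum_{k=0}^{2N-1}(1-\delta t)^k .$$
Then $f_N\in J^2$ and $f-f_N\in M$. For $0\le t\le1/\delta$, the sequence $\psi_N(t)$ is nondecreasing with limit $1/t\in(0,\infty]$. As $b_i\in\Sigma$, the sequence
$$\varphi(f_N)=\varphi(r)+\sum_i\varphi(b_i)\,\psi_N(g_i(z))$$
is nondecreasing for each $\varphi\in P$. We claim that its limit is positive.

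If $z\notin Z$, then $f(z)>0$, and $u(z)>0$ because $f\in J$. From $u(z)\varphi(b)=\varphi(ub)=b(z)$ we get
$$\varphi(f_N)=f_N(z)/u(z)\longrightarrow f(z)/u(z)>0.$$

If $z\in Z$, then $\varphi$ is a test form at $z$. If $\varphi(b_i)>0$ for some $i$ with $g_i(z)=0$, the limit is $+\infty$. Otherwise the limit is the left side of (2). This proves the claim.

The increasing open sets $\{\varphi\in P:\varphi(f_N)>0\}$ thus cover $P$, so one of them equals $P$. For that $N$ we have $f_N\in M$, and hence $f\in M$. ∎

**Proof of Theorem A(a).** Fix $z\in Z$ and put $\lambda=\sigma(z)$. By (1), $\lambda_ig_i(z)=0$, and so $g_i(z)\nabla\sigma_i(z)=0$. Differentiating (1) now shows that $\lambda$ is a multiplier.

If $g_j=-g_i$, adding $1$ to both $\sigma_i$ and $\sigma_j$ preserves the hypotheses. We may therefore assume that $\sigma_i>0$ everywhere for each equation $g_i$.

We verify (2). Let $\varphi$ be a test form at $z$ with $\varphi(b_i)=0$ whenever $g_i(z)=0$. Choose $h_1,\dots,h_k\in J$ that generate $J$ locally at $z$ and have independent differentials there. The products $h_ah_b$ span $J^2/\mathfrak m_zJ^2$. So the matrix $(\varphi(h_ah_b))$ is nonzero and positive semidefinite. Write it as $2\sum_lw_lw_l^T$ with all $w_l\ne0$, and choose $v_l$ with $Dh(z)v_l=w_l$. Then $v_l\notin T_zV$, and
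$$\varphi(b)=\sum_lD^2b(z)[v_l,v_l]\qquad(b\in J^2),$$
because both sides vanish on $\mathfrak m_zJ^2$ and agree on the $h_ah_b$.

Suppose that $g_i(z)=0$. Then $0=\varphi(b_i)=2\lambda_i\sum_l(D_{v_l}g_i(z))^2$. So either $\lambda_i>0$ and all $D_{v_l}g_i(z)$ vanish, or $\lambda_i=0$ and $\nabla\sigma_i(z)=0$. In both cases
$$D^2(\sigma_ig_i)(z)[v_l,v_l]=\lambda_iD^2g_i(z)[v_l,v_l].$$

Suppose that $g_i(z)>0$. Then $\sigma_i$ and its gradient vanish at $z$, so $D^2b_i(z)/g_i(z)=D^2(\sigma_ig_i)(z)$.

The left side of (2) therefore equals
$$\sum_lD^2\Big(f-\sum_i\lambda_ig_i\Big)(z)[v_l,v_l].$$
Each term is positive by nondegeneracy. Lemma 2.2 gives $f\in M$. ∎

**Proof of Theorem A(b).** Suppose that $f\equiv\sigma_0+\sum_{i\ge1}\sigma_ig_i \pmod{J^2}$ with $\sigma_i\in\Sigma$. The summands are nonnegative on $Z$ and their sum vanishes there, so each lies in $J$. In particular $\sigma_0\in J^2$. Thus $f\in M+J^2$ is equivalent to the solvability of (1), which implies $f\in M$ by (a). The converse is trivial.

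Now let $V$ be lci, and let $\sigma(z)$ be a multiplier at every $z\in Z$. Then $\sigma_ig_i\in J$, and $f-\sum\sigma_ig_i$ vanishes on $Z$ together with its gradient. Lemma 2.1 gives (1). Conversely, (1) yields multipliers by (a). ∎

**Proof of Theorem B.** Every point of $Z$ is a local minimum of $f$ in $\mathbb R^n$, so $f\in J^2$ by Lemma 2.1. We apply Lemma 2.2 with $\sigma=0$.

Fix $z\in Z$, and let $k$ be the codimension of $V$ at $z$. After renumbering, $h=(h_1,\dots,h_k)^T$ generates $J$ near $z$. Write $f=h^THh$, where $H$ is a symmetric matrix of rational functions regular at $z$.

At a nonsingular real point $z'$ of $V$ near $z$, the map $h$ is a submersion with $h(z')=0$. So $f\ge c|h|^2$ implies $H(z')\succeq cI$. Letting $z'\to z$ gives $H(z)\succeq cI$. For a test form $\varphi$ at $z$, the matrix $\Phi=(\varphi(h_ah_b))_{a,b\le k}$ is nonzero and positive semidefinite. Hence $\varphi(f)=\operatorname{tr}(H(z)\Phi)>0$. ∎

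**Corollary 2.3.** *Suppose that $g_i\in J$ and $g_iM\subset M$ for $1\le i\le m$. Then Theorem A(a) remains true if the $\sigma_i$ are arbitrary polynomials that are positive on $Z$.*

*Proof.* With $u$ as in Lemma 2.2 and $N$ large, $\sigma_i+Nu$ is positive on $K$. It lies in $M$ by the Putinar–Jacobi theorem [BSS, Theorem 6.2]. So $g_i'=(\sigma_i+Nu)g_i\in M$, and $f-\sum g_i'\in J^2$. At $z\in Z$ we have $\nabla g_i'=\sigma_i\nabla g_i$. Moreover $D^2g_i'[v,v]=\sigma_iD^2g_i[v,v]$ there whenever $D_vg_i=0$. Apply Theorem A(a) to the $g_i'$ with all multipliers equal to $1$. ∎

This contains [BSS, Theorem 7.6] when the semiring there is a preordering. Indeed, the proof of that theorem provides for each $z\in Z$ an identity $f=\sum a_ig_i$ with all $a_i(z)>0$. Combine finitely many of these, using polynomials that sum to $1$ and approximate a suitable partition of unity on $Z$. This gives one identity with all $a_i>0$ on $Z$. Hypothesis (2) of that theorem, applied to $\pm v$, shows that nondegeneracy holds vacuously.

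**Example.** Let $M$ be generated by $x$, $y$ and $1-x-y$. Let $f=x\,q(x,y)$ with $q>0$ on the triangle $K$. The unique multiplier at $(0,y)\in Z$ is $(q(0,y),0,0)$, and it is nondegenerate. By Theorem A(b), $f\in M$ if and only if $q(0,y)\ge0$ for *all real* $y$. By Theorem C(a), convergence is at least exponential in either case.

## 3. Exponential convergence: proof of Theorem C(a)

From now on $C$ denotes constants independent of $d$, $N$, $\eta$ and $\varepsilon$. After rescaling the coordinates, there is $d_0$ with $1-x_j^2\in M_{d_0}$ for all $j$. Put $B=[-1,1]^n$ and $B'=[-2,2]^n$, and let $\|\cdot\|$ be the supremum norm on $B$.

As in [BR], we glue local certificates by a partition of unity. Ours is approximate and consists of sums of squares of polynomials.

**Step 1: small polynomials have small certificates** (compare [GKV]). We claim that if $\deg p\le D$, then
$$2^n(D+1)^n\|p\|+p\in M_{D+d_0}. \tag{3}$$
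Expand $p=\sum_{|\alpha|\le D}c_\alpha T_\alpha$ in products of Chebyshev polynomials. Orthogonality gives $|c_\alpha|\le2^n\|p\|$. The identities
$$1-T_k(t)^2=(1-t^2)U_{k-1}(t)^2,\qquad1-a^2b^2=(1-a^2)+a^2(1-b^2)$$
show that $1-T_\alpha^2\in M_{D+d_0}$. Hence $2(1\pm T_\alpha)=(1\pm T_\alpha)^2+(1-T_\alpha^2)\in M_{D+d_0}$, and (3) follows.

**Step 2: local approximations.** We claim that for every $z\in B'$ there are $\rho_z>0$ and polynomials $F_{z,d}\in M_d$, for $d\ge1$, such that
$$|f(x)-F_{z,d}(x)|\le C2^{-d}\ \text{ for }|x-z|\le2\rho_z,\qquad\|f-F_{z,d}\|\le C^d. \tag{4}$$

First, there are $k\ge1$ and finitely many convergent real power series $a,p_{ij},q_{ij}$ at $z$ with
$$f-a=\sum_{i,j}g_ip_{ij}^2,\qquad-a^{2k}=\sum_{i,j}g_iq_{ij}^2 . \tag{5}$$
For $z\in Z$, this system has a formal solution by hypothesis. Artin's theorem [A1] states that a finite system of analytic equations with a formal solution has a convergent one. For $z\notin Z$, take $a=0$. If $z\in K\setminus Z$, use $f=(\sqrt f)^2$. If $z\notin K$, choose $i$ with $g_i(z)<0$ and use $f=(\sqrt{f-Lg_i})^2+Lg_i$ with $L$ large.

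The polynomial $s(t)=1+t+t^{2k}$ is nonnegative on $\mathbb R$, so it is a sum of two squares. For $0<\eta\le1$ we use, as in [Ni], the identity
$$f+\eta=(f-a)+\eta\,s(a/\eta)+\eta^{1-2k}(-a^{2k}).$$
Together with (5), it gives $f+\eta=\sum_{i,j}g_i\phi_{ij}^2$. The functions $\phi_{ij}$ depend on $\eta$, but their number does not. They have real Taylor coefficients, they are holomorphic on a fixed complex ball of radius $\tau$ about $z$, and they are bounded there by $C\eta^{-k}$. By Cauchy's estimate, the homogeneous Taylor term of degree $l$ of each $\phi_{ij}$ is bounded by $C\eta^{-k}(|x-z|/\tau)^l$.

Take $\eta=2^{-d}$ and $2\rho_z=2^{-2k-1}\tau$. Define $F_{z,d}$ by replacing each $\phi_{ij}$ with its Taylor polynomial of degree $d$. For $|x-z|\le2\rho_z$, this changes $\phi_{ij}^2$ by at most $C2^{2kd}2^{-(2k+1)d}=C2^{-d}$. On $B$, the Taylor polynomials are bounded by $C^d$. This proves (4).

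**Step 3: gluing.** Cover $B'$ by finitely many open balls with centres $z_\nu$ and radii $\rho_\nu=\rho_{z_\nu}$. Partition $B'$ into Borel sets $E_\nu$ contained in these balls. Let $\rho=\min(1,\min_\nu\rho_\nu)$, and put
$$k_N(y)=c_N\Big(1-\frac{|y|^2}{9n}\Big)^{2N},\qquad\omega_\nu(x)=\int_{E_\nu}k_N(x-y)\,dy,$$
where $c_N$ is chosen so that $\int_{|y|\le\rho}k_N=1$. Integrating Gram matrices shows that $\omega_\nu$ is a sum of squares of polynomials of degree at most $2N$.

Comparison with the values of $k_N$ on $|y|\le\rho/2$ gives a constant $\theta<1$ such that $k_N(y)\le C\theta^N$ for $\rho\le|y|\le3\sqrt n$. For $x\in B$, the ball of radius $\rho$ about $x$ lies in $B'$, and all of $B'$ is within distance $3\sqrt n$ of $x$. Therefore, for $x\in B$,
$$\Big|1-\sum_\nu\omega_\nu(x)\Big|\le C\theta^N,\qquad \omega_\nu(x)\le C\theta^N\ \text{ if }|x-z_\nu|>2\rho_\nu . \tag{6}$$

Put $F=\sum_\nu\omega_\nu F_{z_\nu,d}\in M_{d+2N}$. Then
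$$f-F=f\cdot\Big(1-\sum_\nu\omega_\nu\Big)+\sum_\nu\omega_\nu\,(f-F_{z_\nu,d}).$$
By (4) and (6), $\|f-F\|\le C(\theta^N+2^{-d}+C^d\theta^N)$. Choose $N=Ld$ with $L$ a large fixed integer. Then $\|f-F\|\le C2^{-d}$ and $\deg(f-F)=O(d)$.

Applying (3) to $f-F$ gives $f+Cd^n2^{-d}\in M_{L'd}$ for a fixed integer $L'$ and all $d\ge1$. Since $\varepsilon_d(f)$ is nonincreasing in $d$, Theorem C(a) follows. ∎

## 4. Quadratic modules of power series are closed

For the lower bound we need to detect the failure of a formal certificate on a finite jet. The difficulty is that certificates modulo higher and higher powers of the maximal ideal might use more and more squares.

**Lemma 4.1.** *Let $R$ be a real closed field. Let $(G_{\alpha\beta})$ be a symmetric matrix over $R$, indexed by all exponent vectors, whose finite principal submatrices are positive semidefinite. Then $s=\sum G_{\alpha\beta}x^{\alpha+\beta}$ is a finite sum of squares in $R[[x]]$.*

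*Proof.* List the monomials as $w_1,w_2,\dots$ in order of nondecreasing degree, and index $G$ accordingly. Cholesky elimination, in which a zero pivot has a zero row, gives $G_{ab}=\sum_{j\le\min(a,b)}c_{ja}c_{jb}$. Thus $s=\sum_{j\ge1}q_j^2$ with $q_j=\sum_{a\ge j}c_{ja}w_a$. Here $q_j\to0$ in the topology of the maximal ideal $\mathfrak n$.

Let $\mathfrak a$ be the ideal generated by all the $q_j$. By the Artin–Rees lemma, there is $e$ with $\mathfrak a\cap\mathfrak n^{l+e}\subset\mathfrak n^l\mathfrak a$ for all $l$. Choose $k$ such that the entries of $q=(q_1,\dots,q_k)^T$ generate $\mathfrak a$ and $q_j\in\mathfrak n^{e+1}$ for $j>k$. For $j>k$ we can then write $q_j=b_j^Tq$, where the vectors $b_j$ have entries in $\mathfrak n$ and tend to $0$.

The series $H=\sum_{j>k}b_jb_j^T$ converges to a symmetric matrix with entries in $\mathfrak n$, and $s=q^T(I+H)q$. The binomial series gives a symmetric square root of $I+H$. So $s$ is a sum of $k$ squares. ∎

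**Proposition 4.2.** *Let $Q$ be a finitely generated quadratic module of $\mathbb R[[x]]$, and let $\mathfrak n$ be the maximal ideal. Then $\bigcap_N(Q+\mathfrak n^N)=Q$.*

*Proof.* Let $a_0=1,a_1,\dots,a_r$ generate $Q$, and let $p$ lie in the intersection. For each $N$, write $p\equiv\sum_is_i^{(N)}a_i\pmod{\mathfrak n^N}$, where the $s_i^{(N)}$ are sums of squares of polynomials. Let $G_i^{(N)}$ be positive semidefinite Gram matrices for them, extended by zeros.

Let $R$ be the ultrapower of $\mathbb R$ by a nonprincipal ultrafilter on the indices $N$. It is a real closed field. The sequences of entries of $G_i^{(N)}$ define matrices $G_i$ over $R$ as in Lemma 4.1. Let $s_i\in R[[x]]$ be the associated series. Then $p=\sum s_ia_i$. Indeed, each coefficient of this identity is a finite linear equation in the Gram entries, and it holds for all large $N$.

By Lemma 4.1, there is $k$ such that the equation
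$$p=\sum_{i=0}^ra_i\sum_{j=1}^ky_{ij}^2 \tag{7}$$
is solvable in $R[[x]]$. Modulo terms of degree at least $N$, equation (7) is a finite system of real polynomial equations in finitely many coefficients. It is solvable over $R$, hence over $\mathbb R$. So (7), with this fixed $k$, is solvable in $\mathbb R[[x]]/\mathfrak n^N$ for every $N$.

The strong approximation theorem [PP] states that a finite polynomial system over a complete noetherian local ring is solvable if it is solvable modulo every power of the maximal ideal. Hence $p\in Q$. ∎

## 5. Polynomial lower bounds: proof of Theorem C(b)

Markov's inequality was used for lower bounds in [St, BS]. We need a version along arcs. Inequalities of this type are known (see [BLMT]), and we include a proof of the one we use.

**Lemma 5.1.** *Let $\gamma$ be an arc, let $\delta>0$ be sufficiently small, and let $k\ge0$. There is $C$ with the following property. For every polynomial $p(t,x)$ of degree at most $d$, where $d\ge1$, the coefficient of $t^k$ in $\phi(t)=p(t,\gamma(t))$ has absolute value at most $Cd^{2k}\max_{[0,\delta]}|\phi|$.*

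*Proof.* Let $X$ be the compact Riemann surface with function field $\mathbb C(t,\gamma_1,\dots,\gamma_n)$. The given power series determine a point of $X$ at which $t$ is a local coordinate. After rescaling $t$, we may assume that $\delta=1$ and that $|t|<2$ is a coordinate disc on which $\gamma$ is holomorphic. Let $E=[0,1]$ in this disc. We may assume $\max_E|\phi|=1$.

For each pole $a\in X$ of one of $t,\gamma_1,\dots,\gamma_n$, let $n_a$ be the largest of their pole orders at $a$. The domain $X\setminus E$ is regular for the Dirichlet problem. Let $G_a$ be its Green function with pole $a$, extended by zero on $E$, and put $G=\sum n_aG_a$.

The function $\log|\phi|-dG$ is subharmonic away from $E$ and the poles. It is bounded above near the poles, and it is at most $0$ on $E$. By the maximum principle, $|\phi|\le e^{dG}$.

The map $t=(w+1)^2/(4w)$ sends the circle $|w|=1$ onto $E$. It sends the annulus $1\le|w|\le2$ onto a filled ellipse that contains $|t|\le1/8$ and lies in $|t|<2$. The maximum principle on the annulus gives $G\le C\log|w|$ there.

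If $|t|=1/(8d^2)$, then $|w+1|^2=4|w||t|\le d^{-2}$, and so $\log|w|\le|w|-1\le1/d$. Thus $|\phi|\le e^C$ on that circle. Cauchy's estimate finishes the proof. ∎

**Proof of Theorem C(b).** Translate so that $z=0$. The set $\mathcal I_z$ is an ideal of the noetherian ring $\mathbb R[[x]]$. So $\widehat M_z+\mathcal I_z$ is a finitely generated quadratic module. By Proposition 4.2, we can fix $N$ with
$$f\notin\widehat M_z+\mathcal I_z+\mathfrak n^N. \tag{8}$$

For $0\le i\le m$, let $\mathfrak a_i$ be the ideal of series that vanish along all arcs at $z$ lying in $K\cap\{g_i>0\}$. It is the unit ideal if there are no such arcs. Along an arc in $K$, the function $g_i$ is either identically zero or positive for small $t>0$. Hence
$$g_i\mathfrak a_i\subset\mathcal I_z . \tag{9}$$

Let $\mathcal D$ be the space of linear forms on $\mathbb R[[x]]$ that depend on only finitely many coefficients. Let $\mathcal E_i\subset\mathcal D$ be spanned by the forms "coefficient of $t^k$ in $a\circ\gamma$", where $k\ge0$ and $\gamma$ is an arc at $z$ in $K\cap\{g_i>0\}$. The space $\mathbb R[[x]]$ is the full linear dual of $\mathcal D$, and $\mathfrak a_i$ is the annihilator of $\mathcal E_i$. So every element of $\mathcal D$ that vanishes on $\mathfrak a_i$ lies in $\mathcal E_i$.

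Choose a column vector $b_i$ of polynomials whose classes form a basis of $\mathbb R[[x]]/(\mathfrak a_i+\mathfrak n^N)$. By the preceding paragraph, the coordinate forms of this basis lie in $\mathcal E_i$.

Now suppose that
$$f+\varepsilon=\sum_ig_i\sum_jp_{ij}^2,\qquad\deg p_{ij}\le d,\quad0\le\varepsilon\le1 .$$
We claim that for each fixed $\ell\in\mathcal E_i$, the sum $\sum_j\ell(p_{ij})^2$ is bounded by a polynomial in $d$ that does not depend on the certificate.

It suffices to treat a coefficient form along one arc $\gamma$ in $K\cap\{g_i>0\}$. There is $e$ such that $g_i(\gamma(t))\ge t^{2e}$ on a small interval $[0,\delta]$. On this interval,
$$\sum_j\big(t^ep_{ij}(\gamma(t))\big)^2\le1+\max_Kf .$$
Apply Lemma 5.1 to $t^e\sum_j\xi_jp_{ij}(x)$ and take the supremum over unit vectors $\xi$. This proves the claim.

Reduce each $p_{ij}$ modulo $\mathfrak a_i+\mathfrak n^N$. By (9) and the claim, in the finite-dimensional space $W=\mathbb R[[x]]/(\mathcal I_z+\mathfrak n^N)$ we obtain
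$$f+\varepsilon=\sum_ig_i\,b_i^TG_ib_i,\qquad G_i\succeq0,\qquad\sum_i\operatorname{tr}G_i\le Cd^\mu, \tag{10}$$
where $C$ and $\mu>0$ are independent of $d$ and $\varepsilon$.

Give $W$ a Euclidean norm. Let $S_T\subset W$ be the set of all $\sum g_i\,b_i^TG_ib_i$ with $G_i\succeq0$ and $\sum\operatorname{tr}G_i\le T$. It is compact, and by (8) it does not contain $f$. So $\Delta(T)=\operatorname{dist}(f,S_T)$ is a positive semialgebraic function of $T$. A semialgebraic function of one variable grows at most polynomially [BCR, §2.6]. Applied to $1/\Delta$, this gives $\beta>0$ with $\Delta(T)\ge T^{-\beta}$ for large $T$.

By (10), for large $d$ we have
$$\varepsilon\,\|1\|_W\ge\Delta(Cd^\mu)\ge(Cd^\mu)^{-\beta}.$$
The theorem follows, with any $\kappa>\mu\beta$. ∎

## 6. Proof of Theorem C(c)

Order $\mathbb R[[t]]$ by the sign of the lowest coefficient. Along an arc in $K$, every element of $\widehat M_z$ becomes nonnegative. So $\mathcal N_z\subset\mathcal I_z$ always holds.

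*Preorderings.* If $M$ is a preordering, so is $\widehat M_z$. Let $a\notin\mathcal N_z$. By the abstract real Nullstellensatz [BCR, §4.4], there are a prime ideal $\mathfrak p$ of $\mathbb R[[x-z]]$ and an ordering of the quotient in which all $g_i\ge0$ and $a\ne0$.

The homomorphism theorem for formal power series [Ru, Chapter IV] states that the signs of finitely many elements of such an ordered quotient are preserved by some local $\mathbb R$-algebra homomorphism to $\mathbb R[[t]]$. So there is a formal arc $\hat\gamma$ at $z$ with $g_i\circ\hat\gamma\ge0$ for all $i$ and $a\circ\hat\gamma\ne0$.

By algebraic approximation [A2], a solution in $\mathbb R[[t]]$ of a system of real polynomial equations can be approximated to any order by a solution in algebraic power series. Apply this to those equations $g_i=0$ that $\hat\gamma$ satisfies. A sufficiently close approximation $\gamma$ preserves the lowest terms of $a\circ\hat\gamma$ and of the other $g_i\circ\hat\gamma$. Then $\gamma$ is an arc in $K$ with $a\circ\gamma\ne0$. Hence $a\notin\mathcal I_z$.

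*LICQ.* The active constraints, one from each pair $\pm g_i$, are part of a system of Nash coordinates $y$ centred at $z$. Locally,
$$K=\{y_1=\dots=y_l=0,\ y_{l+1}\ge0,\dots,y_k\ge0\},$$
where $y_1,\dots,y_l$ are the equations. Restricting to the rays $y=tv$ in this cone shows that $\mathcal I_z=(y_1,\dots,y_l)$. This ideal lies in $\widehat M_z$, because $\pm y_1,\dots,\pm y_l$ do and every series is a difference of two squares. It therefore also lies in $\mathcal N_z$.

*Points of $\overline{\operatorname{int}K}$.* The Nash curve selection lemma [BCR, §8.1] gives an arc $\gamma$ at $z$ lying in $\operatorname{int}K$. The distance from $\gamma(t)$ to $\mathbb R^n\setminus K$ is positive and semialgebraic. So for some $k\ge1$ it is at least $t^k$ for all small $t>0$. Thus $\gamma(t)+t^{k+1}v$ is an arc in $K$ for every $v\in\mathbb R^n$.

If $a\in\mathcal I_z$, then $a(\gamma(t)+t^{k+1}v)=0$ in $\mathbb R[v][[t]]$. Differentiating in $v$ at $v=0$ shows that every partial derivative of $a$ vanishes along $\gamma$, and hence at $z$. So $\mathcal I_z=\mathcal N_z=0$. ∎

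**Remark.** The local condition is often easy to check. Suppose that LICQ holds at $z$ and that all active inequalities have positive multipliers. Take coordinates $(y,w)$ centred at $z$, where $y$ lists the active constraints. Then $f=f(0,w)+\sum a_iy_i$, and $a_i$ is a square in the power series ring for each inequality $y_i\ge0$. So $f\in\widehat M_z$ if and only if $f(0,w)$ is a sum of squares of power series. By the Morse–Bott lemma, this holds whenever $f(0,w)$ has a nondegenerate manifold of minima through $z$.

## 7. Proof of Theorem D

The ball $K$ lies in the open positive orthant. On this orthant,
$$a=x_1^{5/3},\qquad b=x_1^{1/3}x_2,\qquad c=x_3$$
are analytic coordinates, and
$$f=a^3+b^3+c^3-3abc=\tfrac12(a+b+c)\big((a-b)^2+(b-c)^2+(c-a)^2\big).$$
So $f$ is a sum of squares of analytic functions there. It vanishes exactly on the curve $\gamma(t)=(t^3,t^4,t^5)$, $t>0$. Along this curve the gradient vanishes, and the Hessian is positive semidefinite with kernel the tangent line.

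The variety $V$ is the monomial curve parametrized by $\gamma$. Its only singular point is the origin, which is not in $K$. This verifies the stated hypotheses of [BSS, Theorem 7.11]. It also shows that $f\in\widehat M_z$ for all $z\in Z$, so Theorem C(a) gives the upper bound.

For the lower bound, suppose that
$$f+\varepsilon=|P_0|^2+g_1|P_1|^2,\qquad 0\le\varepsilon\le1,$$
where $P_0,P_1$ are vectors of polynomials of degree at most $d$, with $d\ge1$. On a small fixed cube about $(1,1,1)$ we have $g_1\ge1/8$. Hence $|P_i|\le C$ on that cube, and $|P_i(\gamma(t))|\le C\sqrt\varepsilon$ on a fixed interval about $t=1$.

By Chebyshev expansion, the coefficients of a polynomial of degree at most $D$, where $D\ge1$, are bounded by $C^D$ times its maximum on a fixed cube or interval. Pairing with unit vectors gives the same bound for vector polynomials of any length. So all coefficient vectors of $P_i$ have norm at most $C^d$, and those of $P_i\circ\gamma$ have norm at most $C^d\sqrt\varepsilon$.

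Under $\gamma$, every monomial of degree at least two becomes a power $t^j$ with $j\ge6$. Therefore the coefficients of $1,x_1,x_2,x_3$ in $P_i$ are the coefficients of $1,t^3,t^4,t^5$ in $P_i\circ\gamma$. They have norm at most $C^d\sqrt\varepsilon$.

Each coefficient of degree at most three in $|P_i|^2$ is a sum of boundedly many inner products of coefficient vectors of $P_i$. In each inner product, one factor belongs to a monomial of degree at most one. So these coefficients are at most $C^d\sqrt\varepsilon$ in absolute value. Comparing the coefficients of $x_3^3$ in the certificate gives
$$1\le C^d\sqrt\varepsilon .$$
Hence $f\notin M$ and $\varepsilon_d(f)\ge C^{-2d}$. ∎
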